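\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{\textbf{A short proof of the sharp upper bound on the number of spanning forests of regular graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Write $F(G)$ for the number of spanning forests of a simple graph $G$ with $n$ vertices. Wu, Lu and Dong recently confirmed a conjecture of Bencs and Csikv\'ari by showing that
\[
F(G)^{1/n}\le \frac{(r-1)^{r-1}}{(r^2-2r-1)^{r/2-1}}
\]
whenever $G$ is $r$-regular and $r\ge3$. We give a short, self-contained proof, consisting of one induction on partially rooted forests and one integration. It uses no determinants, matching polynomials or estimates for cycles.

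\section{Introduction}

All graphs below are finite, simple and nonempty. For a graph $G$, we write $n$ for the number of vertices, $\Delta$ for the maximum degree, and $N(v)$ for the set of neighbors of a vertex $v$. The graph is $r$-regular if $|N(v)|=r$ for all $v$. For $S\subseteq V(G)$, we abbreviate $S\cup\{v\}$ to $S+v$.

By a spanning forest of $G$ we mean a subgraph that contains all the vertices of $G$ and no cycle. Its components, isolated vertices included, are called its trees. The spanning forests form a set $\mathcal F(G)$, and we put $F(G)=|\mathcal F(G)|$.

Since the exact evaluation of $F(G)$ is \#P-hard \cite{JVW}, it is natural to look for bounds. For $r$-regular graphs, Kahale and Schulman \cite{KS} obtained $F(G)^{1/n}\le r+\frac12+O(1/r)$. Bencs and Csikv\'ari improved this as follows.

\begin{theorem}[\cite{BC23}]
If $r\ge2$ and $G$ is $r$-regular with $n$ vertices, then $F(G)\le r^n$.
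\end{theorem}

In the same paper they predicted the best constant.

\begin{conjecture}[\cite{BC23}]\label{conj}
If $r\ge3$ and $G$ is $r$-regular with $n$ vertices, then
\[
F(G)^{1/n}\le \frac{(r-1)^{r-1}}{(r^2-2r-1)^{r/2-1}}.
\]
\end{conjecture}

They also noted that, by work of Borb\'enyi, Csikv\'ari and Luo \cite{BCL}, this would follow from the conjectured negative correlation of edges in a uniform spanning forest. Wu, Lu and Dong \cite{WLD} gave an unconditional proof, with strict inequality, and to our knowledge theirs is the only proof so far. Our purpose is to give a much shorter one. It needs only an upper bound on the degrees, so we state the result in that form.

\begin{theorem}\label{main}
Let $r\ge3$ be an integer, and let $G$ be a graph with $n$ vertices and $\Delta\le r$. Then
\[
F(G)^{1/n}<\frac{(r-1)^{r-1}}{(r^2-2r-1)^{r/2-1}}.
\]
In particular, Conjecture \ref{conj} holds.
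\end{theorem}

\begin{remark}[Sharpness]
Bencs and Csikv\'ari \cite{BC22} showed that $F(G)^{1/n}$ converges to the right-hand side along every sequence of $r$-regular graphs whose girth tends to infinity. The constant therefore cannot be lowered. This fact is not used below.
\end{remark}

The proof in \cite{WLD} passes from forests to determinants, and from there to the matching polynomial. That polynomial is larger than its value on the infinite $r$-regular tree. The authors therefore estimate, cycle by cycle, both this excess and the gap between the matching polynomial and $F(G)$, and show that the gap dominates. We avoid the detour by comparing the polynomial
\begin{equation}\label{eq:Z}
Z(h)=\sum_{F\in\mathcal F(G)}\ \prod_{T\text{ a tree of }F}\bigl(1+h|V(T)|\bigr)
\end{equation}
with its tree value directly. The new ingredient is Lemma \ref{lem:key}, which bounds the probability that a vertex is joined to a root.

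Several other ingredients have earlier sources. The polynomial \eqref{eq:Z} is the partition function of the arboreal gas in an external field; see \cite{BCH}. It appears in \cite[Lemma 2.4]{WLD}, and Bencs, Borb\'enyi and Csikv\'ari \cite{BBC} use it to prove that $F(G)^{1/n}$ converges along locally convergent sequences of bounded degree. The parameter $y$, the function $B$ of Section 3 and the integration of a logarithmic derivative from infinity are taken from \cite[Lemma 2.13]{WLD}, where they are applied to the matching polynomial. Our induction is modeled on the arguments of Heilmann and Lieb \cite{HL} and Godsil \cite{Godsil} for matchings. On wired regular trees, exact recursions for random forests were studied by Easo \cite{Easo} and by Ray and Xiao \cite{RX}. No result from any of these papers is needed in the proof.

Section 2 contains two lemmas, from which Theorem \ref{main} is deduced in Section 3. Section 4 closes with some comments.

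\section{Preliminaries}

Fix an integer $r\ge3$ and a graph $G$ with $n$ vertices and $\Delta\le r$. Let $h\ge0$, with the convention $0^0=1$.

\begin{defi}
A \emph{partially rooted forest} is a spanning forest of $G$ together with a set of vertices, called \emph{roots}, such that each tree contains at most one root. Its \emph{weight} is $h^k$, where $k$ is the number of roots. A tree is \emph{rooted} if it contains a root, and \emph{unrooted} otherwise.

For $S\subseteq V(G)$, an \emph{$S$-forest} is a partially rooted forest in which the vertices of $S$ lie in distinct unrooted trees. Let $Z_S$ be the total weight of all $S$-forests, and let $Y_S(v)$ be the total weight of those in which the tree containing $v$ is rooted.
\end{defi}

Note that $Y_S(v)=0$ for $v\in S$, and that $Z_\varnothing$ is the polynomial $Z(h)$ of \eqref{eq:Z}. This polynomial is monic of degree $n$, has nonnegative coefficients, and satisfies $Z(0)=F(G)$. Applying the product rule to \eqref{eq:Z} gives
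\begin{equation}\label{eq:der}
Z'(h)=\sum_{F\in\mathcal F(G)}\sum_{T}|V(T)|\prod_{T'\ne T}\bigl(1+h|V(T')|\bigr)=\sum_{v\in V(G)}Z_{\{v\}},
\end{equation}
where $T$ and $T'$ range over the trees of $F$.

\begin{lemma}\label{lem:rec}
Let $S\subseteq V(G)$ and $v\in V(G)\setminus S$. Then
\begin{equation}\label{eq:Y}
Y_S(v)=hZ_{S+v}+\sum_{u\in N(v)}Y_{S+v}(u).
\end{equation}
Moreover,
\begin{alignat}{2}
Z_S&=Y_S(v)+Z_{S+v}&\qquad&\text{if }S=\varnothing,\label{eq:empty}\\
Z_S&\ge Y_S(v)+2Z_{S+v}&&\text{if $v$ has a neighbor in }S.\label{eq:two}
\end{alignat}
\end{lemma}

\begin{proof}
Consider an $S$-forest in which the tree of $v$ is rooted. This tree contains no vertex of $S$. If $v$ is its root, remove $v$ from the set of roots. The result is an $(S+v)$-forest, and every $(S+v)$-forest arises exactly once in this way. This case contributes $hZ_{S+v}$.

Otherwise, let $vu$ be the first edge of the path from $v$ to the root. Deleting $vu$ leaves an $(S+v)$-forest in which the tree of $u$ is rooted. Conversely, in any such $(S+v)$-forest the trees of $u$ and $v$ are distinct, both avoid $S$, and only that of $u$ is rooted. Hence adding $vu$ reverses the operation. Each $u\in N(v)$ thus contributes $Y_{S+v}(u)$, which proves \eqref{eq:Y}.

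Next, split all $S$-forests into three disjoint classes, according to whether the tree of $v$ contains
\begin{center}
(a) a root,\qquad (b) a vertex of $S$,\qquad (c) neither.
\end{center}
Class (a) has weight $Y_S(v)$. Class (c) is the set of $(S+v)$-forests, so it has weight $Z_{S+v}$. If $S=\varnothing$, then class (b) is empty, and \eqref{eq:empty} follows. If $v$ has a neighbor $w\in S$, then adding the edge $vw$ is a weight-preserving injection from class (c) into class (b), and \eqref{eq:two} follows.
\end{proof}

For a real number $y\ge r-1$, define
\begin{equation}\label{eq:par}
t=1-\frac2y,\qquad h=h(y)=t\,(y-r+1)=y+\frac{2(r-1)}{y}-r-1 .
\end{equation}
Since $y\ge r-1\ge2$, both $t$ and $h$ are nonnegative. They satisfy
\begin{equation}\label{eq:fix}
h+(r-1)t=ty=y-2 .
\end{equation}

\begin{lemma}\label{lem:key}
Let $y\ge r-1$, and let $t$ and $h$ be given by \eqref{eq:par}. If $S\subseteq V(G)$ and the vertex $v$ has a neighbor in $S$, then
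\[
Y_S(v)\le t\,Z_S .
\]
\end{lemma}

\begin{proof}
We use induction on $n-|S|$. If $v\in S$, then $Y_S(v)=0$ and there is nothing to prove. This covers the base case $S=V(G)$.

Let $v\notin S$, and let $w\in S$ be a neighbor of $v$. In \eqref{eq:Y}, the term $Y_{S+v}(w)$ is zero. Each of the at most $r-1$ other vertices $u\in N(v)$ has the neighbor $v$ in $S+v$, so $Y_{S+v}(u)\le tZ_{S+v}$ by the induction hypothesis. Using \eqref{eq:fix} and then \eqref{eq:two}, we get
\[
Y_S(v)\le\bigl(h+(r-1)t\bigr)Z_{S+v}=(y-2)Z_{S+v}\le\frac{y-2}{2}\bigl(Z_S-Y_S(v)\bigr).
\]
This rearranges to $y\,Y_S(v)\le(y-2)Z_S$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $y\ge r-1$, with $t$ and $h$ as in \eqref{eq:par}, and let $v\in V(G)$. Lemma \ref{lem:key} gives $Y_{\{v\}}(u)\le tZ_{\{v\}}$ for every $u\in N(v)$. By \eqref{eq:empty}, \eqref{eq:Y} and \eqref{eq:fix},
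\[
Z(h)=(1+h)Z_{\{v\}}+\sum_{u\in N(v)}Y_{\{v\}}(u)\le(1+h+rt)Z_{\{v\}}=\frac{y^2-2}{y}\,Z_{\{v\}} .
\]
Summing over $v$ and applying \eqref{eq:der}, we obtain
\begin{equation}\label{eq:log}
\frac{Z'(h)}{Z(h)}\ge\frac{ny}{y^2-2}.
\end{equation}

Now put
\[
B(y)=\frac{y^{r-1}}{(y^2-2)^{r/2-1}} .
\]
We have $h'(y)=1-2(r-1)/y^2\ge0$, because $y^2\ge(r-1)^2\ge2(r-1)$. Multiplying \eqref{eq:log} by $h'(y)$ therefore gives
\[
\frac{d}{dy}\ln Z(h(y))\ge n\,\frac{y^2-2(r-1)}{y(y^2-2)}
=n\left(\frac{r-1}{y}-\frac{(r-2)y}{y^2-2}\right)=n\,\frac{d}{dy}\ln B(y).
\]
So the ratio $Z(h(y))/B(y)^n$ is nondecreasing on $[r-1,\infty)$. It tends to $1$ as $y\to\infty$, since $Z$ is monic of degree $n$ and both $h(y)/y$ and $B(y)/y$ tend to $1$. Hence the ratio is at most $1$ at $y=r-1$, where $h=0$. That is,
\[
F(G)=Z(0)\le B(r-1)^n=\left(\frac{(r-1)^{r-1}}{(r^2-2r-1)^{r/2-1}}\right)^{n}.
\]

If equality held, the ratio would equal $1$ for all $y\ge r-1$. Then
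\[
(y^2-2)^{n(r-2)}\,Z(h(y))^2=y^{2n(r-1)}
\]
would be an identity of Laurent polynomials in $y$, which is false at $y=\sqrt2$. The inequality is therefore strict.
\end{proof}

\section{Conclusion}

We have proved the sharp bound on the number of spanning forests of $r$-regular graphs by an elementary argument that treats all $r\ge3$ together. Cycles of $G$ affect the induction in only two ways: a vertex may have more than one neighbor in $S$, and it may be joined to $S$ without using the edge $vw$. Both effects work in favor of Lemma \ref{lem:key}, so neither has to be estimated. For the same reason, the argument as given does not produce the additional cycle-dependent factor obtained for $r\ge4$ in \cite[Corollary 3.1]{WLD}.

\end{document}
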